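# A short proof of the heavy-tail lower bound for affine-type recursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buraczewski and Damek proved that a stationary solution $X$ of a random Lipschitz recursion with $\Psi(x)\ge Ax+B$ satisfies $\mathbb P(X>t)>\varepsilon t^{-\alpha}$ for large $t$, provided that $(A,B)$ satisfies the Kesten–Goldie conditions and $X$ is unbounded above. Their proof rests on the Kesten–Goldie theorem and on Cramér's ruin estimate. We give a one-page proof that uses neither. It consists of checking that one explicit function is nondecreasing and estimating it at two points, and it works under weaker hypotheses.

## 1. Introduction

Let $\Psi$ be a jointly measurable random map of $\mathbb R$ to itself, and let $(A,B)$ be a random pair in $[0,\infty)\times\mathbb R$. A *stationary solution* is a real random variable $X$, independent of $(\Psi,A,B)$, such that $\Psi(X)$ has the same law as $X$. We call $X$ *unbounded above* if $\mathbb P(X>t)>0$ for all $t$. The Kesten–Goldie conditions, for some $\alpha>0$, are

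$$
\mathbb E\log A<0,\qquad \mathbb EA^\alpha=1,\qquad \mathbb E\big[|B|^\alpha+A^\alpha\log^+A\big]<\infty,\qquad \log A\text{ is non-arithmetic}. \tag{KG}
$$

The main result of [2] (Lemma 2.6 in the arXiv version) is the following.

**Theorem BD.** *Assume (KG) and $\Psi(x)\ge Ax+B$ for all $x$. Assume that $\Psi$ is Lipschitz, with $\mathbb E\log \operatorname{Lip}(\Psi)<0$ and $\mathbb E\log^+|\Psi(0)|<\infty$. If the stationary solution $X$ is unbounded above, then there is $\varepsilon>0$ such that $\mathbb P(X>t)>\varepsilon t^{-\alpha}$ for all large $t$.*

### Earlier work

For $\Psi(x)=Ax+B$, Kesten [9] and Goldie [5] proved that $t^\alpha\mathbb P(X>t)$ has a finite limit under (KG). Guivarc'h and Le Page (see [6, 7]) showed that this limit is positive exactly when $X$ is unbounded above. Sufficient conditions for positivity in other recursions are given by Goldie [5], Mirek [12], and Collamore and Vidyashankar [3]. Korshunov [11] approaches the affine case through asymptotically homogeneous Markov chains. Alsmeyer, Brofferio and Buraczewski [1, §8] prove positivity for maps with different slopes at $\pm\infty$.

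The simplest earlier proof of Theorem BD that I know is the original one. It combines a first-entrance decomposition with three quoted results:

1. the Kesten–Goldie theorem, applied to an auxiliary affine recursion;
2. Cramér's estimate $\mathbb P(\sup_n A_1\cdots A_n>t)\sim Ct^{-\alpha}$ with $C>0$, for independent copies $A_i$ of $A$;
3. the almost sure convergence of backward iterations of $\Psi$.

The first two are proved by renewal theory. The lower bound in the second is itself the case $\Psi(x)=\max(Ax,1)$ of Theorem BD.

### What is new

The contribution is a proof that needs none of these results and does not reprove them along the way. It uses the stationarity equation once and never iterates it. Its only tools are Bernoulli's inequality, Fubini's theorem and dominated convergence. It gives the following statement, where $B^-=\max(-B,0)$.

**Theorem 1.** *Let $X$ be a stationary solution with $\Psi(X)\ge AX+B$ almost surely. Suppose that, for some $\alpha>0$,*

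$$
\mathbb EA^\alpha=1,\qquad \mathbb P(A=1)<1,\qquad \mathbb E\big[A^\alpha\log(1+A+B^-)\big]<\infty. \tag{1}
$$

*If $X$ is unbounded above, then $\displaystyle\liminf_{t\to\infty}t^\alpha\,\mathbb P(X>t)>0$.*

**Theorem 1 contains Theorem BD.** The condition $\mathbb E\log A<0$ gives $\mathbb P(A=1)<1$. On $\{A>0\}$, the inequality $\log y\le y^\alpha/\alpha$ with $y=(1+A+B^-)/A$ gives

$$
A^\alpha\log(1+A+B^-)\le A^\alpha\log^+A+\alpha^{-1}(1+A+|B|)^\alpha .
$$

So (KG) implies (1). Theorem 1 also covers the variant in [2, Remark 2.1], where $\Psi(x)\ge Ax+B$ is assumed only on the support of $X$.

Thus the Lipschitz, contraction and non-arithmeticity assumptions can be dropped, and the power moment of $B$ can be replaced by a logarithmic one. Section 3 adds two by-products of the proof: uniform constants, and existence of the limit in $(0,\infty]$ in the non-arithmetic case. The separate non-Cramér variant in [2, §4] is not treated here.

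Several ingredients are classical. Weighting by $A^\alpha$ is Cramér's change of measure, used as in Goldie [5]. Truncating a superharmonic function is standard in potential theory. Integrating a convolution equation or inequality, and then applying Wiener's theorem as we do in Section 3, goes back to Karlin [8] and Essén [4]. The new step is the function $F$ in (3). Its truncation parameter $N$ turns unboundedness into positivity, and its logarithmic term absorbs $B$.

## 2. Proof of Theorem 1

Put $D=B^-$ and $u(t)=\mathbb P(X>t)$. For $t>0$, on the event $\{A>0\}$, put

$$
\varphi(t)=\frac{t+D}{A},\qquad r=r(t)=\frac{t}{t+D}\in(0,1].
$$

By stationarity and independence,

$$
u(t)\ \ge\ \mathbb P(AX-D>t)\ =\ \mathbb E\big[u(\varphi(t));\,A>0\big],\qquad t>0. \tag{2}
$$

Let $\widetilde{\mathbb E}$ denote expectation under the probability measure $d\widetilde{\mathbb P}=A^\alpha\,d\mathbb P$, for which $A>0$ almost surely. Both $\log A$ and $\log(1+D/t)$ are $\widetilde{\mathbb P}$-integrable, by (1) and because $a^\alpha|\log a|$ is bounded on $(0,1]$. Since $y\log y>y-1$ for $y\geq 0$, $y\ne1$, taking $y=A^\alpha$ gives $\widetilde{\mathbb E}\log A>0$.

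For a parameter $N>0$, define

$$
w(t)=\min\{1,\,Nt^\alpha u(t)\},\qquad
F(t)=\widetilde{\mathbb E}\left[\int_{\varphi(t)}^{t}w(s)\,\frac{ds}{s}-\alpha\log\Big(1+\frac Dt\Big)\right], \tag{3}
$$

with the usual convention $\int_b^a=-\int_a^b$. The inner integral is bounded in absolute value by the integrable variable $|\log A|+\log(1+D/t)$, whatever the value of $N$.

**Step 1: $F$ is nondecreasing, for every $N$.** Multiply (2) by $Nt^\alpha$ and use $t=A\,r\,\varphi(t)$. This gives $Nt^\alpha u(t)\ge\widetilde{\mathbb E}[r^\alpha w(\varphi(t))]$. The right side is also at most $1$, so it is at most $w(t)$.

By Bernoulli's inequality, $r^\alpha\ge r^{1+\alpha}\ge r-\alpha(1-r)$. Since $0\le w\le1$, we obtain

$$
w(t)\ \ge\ \widetilde{\mathbb E}\big[r^\alpha w(\varphi(t))\big]\ \ge\ \widetilde{\mathbb E}\big[r\,w(\varphi(t))-\alpha(1-r)\big]. \tag{4}
$$

Now $\frac{d}{dt}\log\varphi(t)=\frac rt$ and $\frac{d}{dt}\log(1+\frac Dt)=-\frac{1-r}{t}$. Hence, for $0<a<b$, the substitution $s=\varphi(t)$ and Fubini's theorem (the integrand is bounded) give

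$$
F(b)-F(a)=\int_a^b\widetilde{\mathbb E}\big[w(t)-r\,w(\varphi(t))+\alpha(1-r)\big]\,\frac{dt}{t}.
$$

This is nonnegative by (4).

**Step 2: $F(K)>0$ for some $K$ and $N$.** Since $X$ is unbounded above, $u>0$ everywhere. So $w\to1$ pointwise as $N\to\infty$. For fixed $K>0$, dominated convergence gives

$$
\lim_{N\to\infty}F(K)=\widetilde{\mathbb E}\log A-(1+\alpha)\,\widetilde{\mathbb E}\log\Big(1+\frac DK\Big). \tag{5}
$$

As $K\to\infty$, the right side tends to $\widetilde{\mathbb E}\log A>0$. We can therefore fix $K$, and then $N$ and $\delta>0$, so that $F(K)\ge2\delta$.

**Step 3: the tail bound.** Choose $L\ge1$ with $\widetilde{\mathbb E}\log^+(A/L)\le\delta$, and let $t\ge K$. Split the integral in $F(Lt)$ at $t$. Since $0\le w\le1$, $\varphi(Lt)\ge Lt/A$, and $u$ is nonincreasing,

$$
\int_{\varphi(Lt)}^{t}w(s)\frac{ds}{s}\le\log^+\frac AL,
\qquad
\int_t^{Lt}w(s)\frac{ds}{s}\le Nu(t)\,\frac{(Lt)^\alpha}{\alpha}.
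$$

By Steps 1 and 2,

$$
2\delta\ \le\ F(K)\ \le\ F(Lt)\ \le\ \delta+\frac{NL^\alpha}{\alpha}\,t^\alpha u(t).
$$

Thus $t^\alpha\,\mathbb P(X>t)\ge\alpha\delta/(NL^\alpha)$ for all $t\ge K$. ∎

This completes the proof of Theorem BD. In particular, whenever $C_+=\lim t^\alpha\mathbb P(X>t)$ exists in this setting, it is positive if and only if $X$ is unbounded above. This is the form used in [2, §3] for the affine recursion, Letac's recursion and Mirek's Lipschitz recursions.

## 3. Two complements

Nothing in this section is needed for Theorem 1.

### Uniform constants

**Proposition 2.** *Under (1), there are constants $c,K,R>0$, depending only on $\alpha$ and the law of $(A,B^-)$, such that every stationary solution with $\Psi(X)\ge AX+B$ almost surely satisfies*

$$
\mathbb P(X>t)\ge c\,\mathbb P(X>R)\,t^{-\alpha}\qquad\text{for all }t\ge K.
$$

*Proof.* Choose $K$ so that the right side of (5) is positive, and call that value $3\delta$. Let $J$ be the random interval with endpoints $K$ and $\varphi(K)$. By dominated convergence, there is $R>1$ with

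$$
\widetilde{\mathbb E}\int_{J\setminus[1/R,R]}\frac{ds}{s}\le\delta.
$$

If $u(R)=0$, there is nothing to prove. Otherwise take $N=R^\alpha/u(R)$. Then $w=1$ on $[1/R,R]$, so $F(K)\ge3\delta-\delta=2\delta$. Steps 1 and 3 did not use unboundedness, and they give the claim with $c=\alpha\delta(LR)^{-\alpha}$. ∎

### Existence of the limit

The limit theorems in [5, 12] compare $\Psi$ with a linear map from both sides. The monotonicity of $F$ shows that the lower comparison suffices, if the value $+\infty$ is allowed.

**Theorem 3.** *In the setting of Theorem 1, let $X$ be unbounded above. Suppose that the law of $\log A$, given $A>0$, is not concentrated on $d\mathbb Z$ for any $d>0$. Then $\lim_{t\to\infty}t^\alpha\mathbb P(X>t)$ exists in $(0,\infty]$. In particular, this holds under the hypotheses of Theorem BD.*

For this statement we quote one external result.

**Wiener's Tauberian theorem** ([13]; see also [10, Chapter II]). *Let $g\in L^\infty(\mathbb R)$, and let $k\in L^1(\mathbb R)$ have a Fourier transform with no real zeros. If $(k*g)(x)\to \ell\int k$ as $x\to+\infty$, then $(f*g)(x)\to \ell\int f$ as $x\to+\infty$ for every $f\in L^1(\mathbb R)$.*

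*Proof of Theorem 3.* Fix any $N>0$, and put

$$
\xi=\log A,\qquad g(x)=w(e^x),\qquad k(y)=\widetilde{\mathbb P}(\xi>y)-\mathbf 1_{\{y<0\}}.
$$

Then $\int|k|=\widetilde{\mathbb E}|\xi|<\infty$. For every bounded measurable $f$, Fubini's theorem gives

$$
\int_{\mathbb R} f(y)k(y)\,dy=\widetilde{\mathbb E}\int_0^\xi f(y)\,dy. \tag{6}
$$

In particular $\int k=\widetilde{\mathbb E}\xi>0$. For $\theta\ne0$, non-arithmeticity gives

$$
\int_{\mathbb R} e^{i\theta y}k(y)\,dy=\frac{\widetilde{\mathbb E}e^{i\theta\xi}-1}{i\theta}\ne0 .
$$

Also by (6), $(k*g)(\log t)=\widetilde{\mathbb E}\int_{t/A}^tw(s)\,ds/s$. This differs from $F(t)$ by at most $(1+\alpha)\widetilde{\mathbb E}\log(1+D/t)$, which tends to $0$ as $t\to\infty$. The function $F$ is nondecreasing and bounded above by $\widetilde{\mathbb E}\log^+A$. Hence $k*g$ has a finite limit at $+\infty$.

By Wiener's theorem, there is $\ell$ such that, for every $h>0$,

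$$
g_h(x):=\frac1h\int_{x-h}^xg(y)\,dy\longrightarrow \ell\qquad(x\to+\infty).
$$

The function $e^{-\alpha x}g(x)=\min\{e^{-\alpha x},Nu(e^x)\}$ is nonincreasing, so

$$
e^{-\alpha h}g_h(x+h)\le g(x)\le e^{\alpha h}g_h(x).
$$

Letting $x\to\infty$ and then $h\to0$ gives $g(x)\to \ell$.

We have shown that $\min\{1/N,\,t^\alpha u(t)\}$ converges as $t\to\infty$ for every $N>0$. Therefore $t^\alpha u(t)$ converges in $[0,\infty]$. The limit is positive by Theorem 1. ∎

The value $+\infty$ does occur. Take $B=0$ and $\Psi(x)=Ax+Z$, where $\mathbb P(Z>t)=t^{-\alpha/2}$ for $t\ge1$. The stationary solution is nonnegative, so $\mathbb P(X>t)\ge t^{-\alpha/2}$ for $t\ge 1$.
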